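# Boundary value problems for censored Lévy generators with arbitrary symmetric jump measures

Claude

*Autonomous unpublished manuscript*

## Abstract

Suppressing those jumps of a Lévy process that would leave a domain adds a finely tuned singular potential to its truncated generator. The sharp boundary theory of the resulting operator has so far required the small jumps to be isotropic. We develop this theory, in every dimension, for all symmetric Lévy generators whose symbol is comparable to $|\xi|^{2\alpha}$, and we allow variable coefficients. The jump measure need not be homogeneous and need not have a density.

For $\alpha>\frac12$ the boundary exponent is universal. In $C^{1,\mathrm{Dini}}$ domains, solutions of the Dirichlet problem are $C^{2\alpha-1}$ up to the boundary, have a boundary expansion, and satisfy Green's formula and Hopf's lemma. We deduce two-sided bounds for the survival probability. In $C^1$ domains we treat the Neumann problem and construct Feller semigroups with reflecting, elastic, sticky and jump boundary conditions. For every $\alpha\in(0,1)$, solutions with zero flux are Hölder continuous of each order below $\alpha$.

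Neither Mellin nor Wiener–Hopf techniques are available in this generality. They are replaced by the observation that, on a half-line, translating a function towards the boundary cannot increase its energy.

# 1 Introduction

## 1.1 Preamble

Throughout, $n\ge1$, $0<\alpha<1$ and
$$\tau:=2\alpha-1 .$$
We write $\langle x\rangle:=(1+|x|^2)^{1/2}$, $\delta_zu(x):=u(x+z)-u(x)$ and $\mathbb R^n_+:=\{x=(x',x_n):x_n>0\}$.

For an open set $G$, the Sobolev space $H^\alpha(G)$ has Gagliardo seminorm $[\cdot]_{\alpha,G}$, abbreviated to $[\cdot]_\alpha$ if $G=\mathbb R^n$. The elements of $H^\alpha(\mathbb R^n)$ supported in $\overline G$ form the space $\widetilde H^\alpha(\overline G)$. A *test function* is a compactly supported element of $H^\alpha(\mathbb R^n)$. It is a *Dirichlet test function* if it lies in $\widetilde H^\alpha(\overline G)$.

Boundary values are understood as traces, and are only considered when $\alpha>\frac12$. We use freely the standard extension, trace, embedding and density theorems [Tr], including the boundedness of extension by zero on functions with zero trace.

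The letter $\Omega$ denotes a bounded connected $C^1$ domain, with inward unit normal $\mathbf n$, and $d(x):=\operatorname{dist}(x,\partial\Omega)$. A modulus of continuity $\omega$ is *Dini* if $\int_0^1\omega(r)\,dr/r<\infty$. The domain is $C^{1,\mathrm{Dini}}$ if $\mathbf n$ has a Dini modulus.

## 1.2 The problem

### 1.2.1 Introduction

Let $-B$ generate a jump process on $\mathbb R^n$. If jumps out of $\Omega$ are suppressed, then $B$ is replaced by
$$r_\Omega Be_\Omega+r_\Omega(B\chi_{\mathbb R^n\setminus\Omega})\,I,\tag{1.1}$$
where $r_\Omega$ is restriction and $e_\Omega$ is extension by zero. The two terms are singular at the boundary, and their leading singularities cancel.

Hill [Hi] proposed the development of a theory of boundary value problems for such operators. He carried it out for the symbol $(1+\xi^2)^\alpha$ on the half-line, and named wider classes of operators, bounded domains and higher dimensions as the next steps.

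### 1.2.2 Earlier work

For $B=(-\Delta)^\alpha$, the operator (1.1) is the regional fractional Laplacian. Bogdan, Burdzy and Chen [BBC] constructed the associated censored process. They showed that it reaches a Lipschitz boundary precisely when $\alpha>\frac12$, and found the decay rate $d^{2\alpha-1}$ in $C^{1,1}$ sets. Green function and heat kernel bounds followed in [CK, CKS], and Green's formula in [Gu]. Boundary regularity is studied in [AFR, Fa, FR].

Recent work of Cho, Kim, Song and Vondraček [CKSV] covers $C^{1,\eta}$ sets and kernels $\mathcal B(x,y)|x-y|^{-n-2\alpha}$. For $\alpha\ge\frac12$ the factor $\mathcal B$ must be Hölder continuous at the diagonal, so the small jumps remain isotropic. For other censored Lévy processes, [Wa] and [CCR] study whether the boundary is reached.

Much more is known about the truncated operator $r_\Omega Be_\Omega$. Its optimal $C^\alpha$ regularity was proved for stable operators in [RS], for kernels comparable to $|z|^{-n-2\alpha}$ in [RW], and with variable coefficients in [KW]. Grube and Ros-Oton [GR] then proved it for all symmetric operators of order $2\alpha$. Their proof uses Wiener–Hopf factorisation and comparison with half-spaces. The potential in (1.1) destroys the factorisation, and it obstructs such comparisons, since the operator changes with the domain. We know of no counterpart of their theorem for (1.1).

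### 1.2.3 Problem statement

Fix $\Lambda\ge1$. Let $\nu$ be any symmetric measure on $\mathbb R^n\setminus\{0\}$ whose symbol satisfies
$$\Lambda^{-1}|\xi|^{2\alpha}\le\psi(\xi):=\int(1-\cos\xi\cdot z)\,\nu(dz)\le\Lambda|\xi|^{2\alpha}.\tag{1.2}$$
Let $a(x,z)$ be a Borel function, even in $z$, such that, for some modulus of continuity $\omega$,
$$\Lambda^{-1}\le a\le\Lambda,\qquad|a(x,z)-a(y,z)|\le\omega(|x-y|).\tag{1.3}$$
For an open set $G$ put $G_z:=G\cap(G-z)$ and
$$\mathcal E_G(u,v):=\frac12\iint_{x\in G_z}\delta_zu(x)\,\delta_zv(x)\;a(x+\tfrac z2,z)\,dx\,\nu(dz),\qquad\mathcal E_G(u):=\mathcal E_G(u,u).$$

For $u\in H^\alpha(\Omega)$, the equation $\mathcal Lu=f$ means that $\mathcal E_\Omega(u,\phi)=\int f\phi$ for all $\phi\in C_0^\infty(\Omega)$. If $a=1$, then $\mathcal L$ is the operator (1.1) with $B=\psi(D)$. We say that $u$ has *flux* $\mathcal Nu=g$ if Green's formula
$$\mathcal E_\Omega(u,\phi)=\int_\Omega f\phi\,dx-\int_{\partial\Omega}g\phi\,dS\tag{1.4}$$
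holds for all $\phi\in H^\alpha(\Omega)$. When $\alpha\le\frac12$, only $g=0$ is considered. The problem is to determine the boundary behaviour of $u$ when either its boundary values or its flux are prescribed.

The class (1.2) is that of [GR]. It contains $\sum_i(-\partial_i^2)^\alpha$, all even measurable kernels comparable to $|z|^{-n-2\alpha}$, and purely atomic measures, such as the one with masses $2^{2\alpha k}$ at the points $\pm2^{-k}e_i$, $k\in\mathbb Z$.

It is enough to assume (1.2) for $|\xi|\ge1$. Indeed, replacing $\nu$ by $|z|^{-n-2\alpha}dz$ on $\{|z|\ge\operatorname{diam}\Omega\}$ then restores (1.2) and leaves $\mathcal E_\Omega$ unchanged. In particular, Hill's operator is of the form $I+\mathcal L$.

### 1.2.4 Outline

Section 2 gives energy estimates. Section 3 classifies the solutions in a half-space. Section 4 treats Hölder estimates and the Neumann problem, and Section 5 the Dirichlet problem. Section 6 gives the probabilistic consequences.

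Several ideas are borrowed. The passage from Liouville theorems to estimates follows Simon [Si], and [RS, Fa] in the nonlocal setting. The translation argument in Lemma 3.2 adapts a method of Savaré [Sa]. Lemma 3.3 uses standard properties of effective resistance [Ki]. One-sided mollifiers are used as in [Ry], and the iteration in Section 5 is of the type introduced by Caffarelli [Ca].

## 1.3 Key results

Suppose $\alpha>\frac12$ and $y\in\partial\Omega$. Project the measure $a(y,z)\nu(dz)$ onto the direction $\mathbf n(y)$. We show in Section 3 that the resulting problem on the half-line has a harmonic function $h_y$ with $h_y(0)=0$ and unit flux, and that
$$C^{-1}t^{2\alpha-1}\le h_y(t)\le Ct^{2\alpha-1}\qquad(t>0).$$
We put $h_y(t)=0$ for $t<0$. In general $h_y$ need not be a power. The boundary expansion that we seek is
$$u(x)=u(y)+g(y)\,h_y\big((x-y)\cdot\mathbf n(y)\big)+o(|x-y|^{2\alpha-1})\qquad(x\to y),\tag{1.5}$$
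uniformly in $y\in\partial\Omega$.

Below, $p>n$ and $p\ge2$. Unless stated otherwise, constants depend only on $n,\alpha,\Lambda,\omega,\Omega$ and the exponents involved.

**Theorem 1.1.** *Suppose $\frac12<\alpha<1$, $\Omega$ is $C^{1,\mathrm{Dini}}$ and $\omega$ is Dini. Let $f\in L^p(\Omega)$, and let $w$ be bounded and Lipschitz. Then $\mathcal Lu=f$ has a unique solution in $w+\widetilde H^\alpha(\overline\Omega)$. It has a continuous flux $g$, satisfies (1.5), and*
$$\|u\|_{C^{2\alpha-1}(\overline\Omega)}+\|g\|_\infty\le C\big(\|u\|_2+\|f\|_p+\|w\|_{C^{0,1}}\big).$$

The exponent is optimal for every operator in the class, as the next theorem shows. Let $P_t$ be the semigroup of $\mathcal E_\Omega$ on $\widetilde H^\alpha(\overline\Omega)$. Thus $P_t1(x)$ is the probability that the censored process started at $x$ is still alive at time $t$.

**Theorem 1.2.** *Assume the hypotheses of Theorem 1.1.*

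*(a) If $w=0$, $f\ge0$ and $f\not\equiv0$, then $g>0$ on $\partial\Omega$, and $u/d^{2\alpha-1}$ lies between two positive constants, which depend on $u$.*

*(b) There is $t_0>0$ such that, for $0<t\le t_0$ and almost every $x\in\Omega$,*
$$C^{-1}\min\{1,d(x)t^{-1/2\alpha}\}^{2\alpha-1}\le P_t1(x)\le C\min\{1,d(x)t^{-1/2\alpha}\}^{2\alpha-1}.$$

The remaining results need no Dini condition.

**Theorem 1.3.** *Let $u\in H^\alpha(\Omega)$ satisfy (1.4).*

*(a) If $0<\alpha<1$, $g=0$ and $f\in L^\infty$, then $\|u\|_{C^\beta(\overline\Omega)}\le C(\|u\|_2+\|f\|_\infty)$ for every $0<\beta<\alpha$.*

*(b) If $\alpha>\frac12$, $f\in L^p$ and $g\in L^\infty$, then $\|u\|_{C^{2\alpha-1}(\overline\Omega)}\le C(\|u\|_2+\|f\|_p+\|g\|_\infty)$. If $g$ is continuous, then (1.5) holds.*

In particular, a continuous flux is the pointwise limit
$$\mathcal Nu(y)=\lim_{t\searrow0}\frac{u(y+t\mathbf n(y))-u(y)}{h_y(t)}.$$
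This gives a classical meaning to boundary conditions like those that Wentzell [We] and Sato and Ueno [SU] studied for diffusions.

**Theorem 1.4.** *Consider $-\mathcal L$ on the functions $u\in H^\alpha(\Omega)\cap C(\overline\Omega)$ that have $\mathcal Lu\in C(\overline\Omega)$ and a continuous flux. It generates a Feller semigroup on $C(\overline\Omega)$ under either of the following boundary conditions.*

*(a) For $0<\alpha<1$: $\mathcal Nu=0$.*

*(b) For $\alpha>\frac12$:*
$$\mathcal Nu(y)=b(y)u(y)-c(y)\mathcal Lu(y)+\int_{\overline\Omega}\big(u(y)-u(x)\big)\,\mu(y,dx),$$
*where $b,c\ge0$ are continuous and the finite measures $\mu(y,\cdot)\ge0$ depend weakly continuously on $y$.*

# 2 Energy estimates

## 2.1 Main result

A *graph domain* is either $\mathbb R^n$ or, up to rotation, a set $\{x_n>\varphi(x')\}$ with $|\nabla\varphi|\le1$. For $0\le\gamma<2\alpha$ define
$$M_\gamma(u):=\sup_x\,\langle x\rangle^{-\gamma}\|u\|_{L^2(G\cap B_1(x))}.$$
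If $u\in H^\alpha_{loc}(\overline G)$ and $M_\gamma(u)<\infty$, then $\mathcal E_G(u,\phi)$ converges absolutely for all test functions, by Lemma 2.2 and Theorem 2.1(a) below. We define the *residual*
$$\operatorname{Res}(u;x,\rho):=\rho^{\alpha-n/2}\sup\{|\mathcal E_G(u,\phi)|:\operatorname{supp}\phi\subset B_\rho(x),\ [\phi]_\alpha\le1\}.$$
If only Dirichlet test functions are admitted, we write $\operatorname{Res}_0$. Such $\phi$ satisfy $\|\phi\|_2\le C\rho^\alpha$. So, by the trace theorem, (1.4) implies
$$\operatorname{Res}(u;x,\rho)\le C\big(\|f\|_p\,\rho^{2\alpha-n/p}+\|g\|_\infty\,\rho^\tau\big)\qquad(\rho\le1).\tag{2.1}$$

Consider the change of variable $\xi\mapsto x_0+rQ\xi$, with $Q$ a rotation. It replaces $(G,\nu,a)$ by
$$G'=r^{-1}Q^{-1}(G-x_0),\qquad\nu'(A)=r^{2\alpha}\!\int_{rQA}a(x_0,z)\,\nu(dz),\qquad a'(\xi,z)=\frac{a(x_0+rQ\xi,rQz)}{a(x_0,rQz)}.$$
The form is multiplied by $r^{2\alpha-n}$, residuals on corresponding balls are unchanged, and the two-sided bounds in (1.2), (1.3) persist with $\Lambda^2$ in place of $\Lambda$.

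A sequence $(G_j,\nu_j,a_j)$ obeying these two-sided bounds *flattens* to $(G,\nu)$ if the following hold for every $R$:

- $\nu_j\to\nu$ vaguely on $\mathbb R^n\setminus\{0\}$, and $a_j\to1$ uniformly on $B_R\times\mathbb R^n$;
- either $G=\mathbb R^n$ and $B_R\subset G_j$ for large $j$, or $G=\{x_n>t\}$ and $G_j$ agrees in $B_R$, for large $j$, with the epigraph of a function tending to $t$ in $C^1$.

Suppose $x_j\in\overline\Omega$ and $r_j\to0$. By Lemma 2.2, a subsequence of the rescalings of $\Omega$ about $x_j$ at scale $r_j$ flattens, for suitable rotations. We call this *blowing up at $(x_j,r_j)$*. In arguments by contradiction, $\nu$ and $a$ are also allowed to vary with $j$. This gives the stated uniformity of constants.

**Theorem 2.1.** *(a) If $G$ is a graph domain, then $\mathcal E_G(u)\asymp[u]^2_{\alpha,G}$ for $u\in L^2(G)$. Consequently $\mathcal E_\Omega(u)+\|u\|_2^2\asymp\|u\|^2_{H^\alpha(\Omega)}$ for $u\in L^2(\Omega)$.*

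*(b) Suppose $G$ agrees with a graph domain in $B_8(x)$, and $u\in H^\alpha_{loc}(\overline G)$. Then*
$$\|u\|_{H^\alpha(G\cap B_2(x))}+\operatorname{Res}(u;x,1)\le C\big(\operatorname{Res}(u;x,4)+\langle x\rangle^\gamma M_\gamma(u)\big).$$
*If $u$ vanishes on $\partial G\cap B_8(x)$, then $\operatorname{Res}_0$ may be used on the right.*

*(c) Let $(G_j,\nu_j,a_j)$ flatten to $(G,\nu)$, and let $M_\gamma(u_j)$ be bounded. Suppose that, for each $R$, either $\operatorname{Res}(u_j;0,R)$ is bounded, or $\operatorname{Res}_0(u_j;0,R)$ is bounded and $u_j$ vanishes on $\partial G_j\cap B_R$ for large $j$. Then, along a subsequence, $u_j\chi_{G_j}\to u\chi_G$ in $L^2_{loc}$, where $u\in H^\alpha_{loc}(\overline G)$, and*
$$\mathcal E_{G_j}(u_j,\phi)\to\mathcal E_G(u,\phi)\qquad(\phi\in C_0^\infty(\mathbb R^n)).$$
*In the second case $u$ vanishes on $\partial G$.*

## 2.2 Proof of main result

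**(a)** We may take $a=1$. For $G=\mathbb R^n$, use Plancherel's theorem. Let $G=\{x_n>\varphi(x')\}$, and take norms in $L^2(G)$. Define
$$K(r):=\inf_v\{\|u-v\|+r\|\nabla v\|\},\qquad I:=\int_0^\infty r^{-2\alpha}K(r)^2\,\frac{dr}r .$$
Vertical reflection in the graph gives an extension $\bar u$ with $\|\delta_z\bar u\|_{L^2(\mathbb R^n)}\le CK(|z|)$. Hence $[u]^2_{\alpha,G}+\mathcal E_G(u)\le C[\bar u]_\alpha^2\le CI$. It suffices to prove $I\le C\mathcal E_G(u)$, because this inequality also applies to the measure $|z|^{-n-2\alpha}dz$.

For $\zeta\in C_0^\infty(B_1(4e_n))$ put $T^\zeta_ru(x):=\int u(x+ry)\zeta(y)\,dy$. Since $G+rB_2(4e_n)\subset G$, the function $v=T_r^\zeta u$ is smooth on $G+B_r$. For $|z|\le r$,
$$\|\delta_zv\|\le C\|\delta_zu\|_{L^2(G_z)},\qquad\|\nabla^2v(\cdot+z)\|\le Cr^{-2}K(r).$$
Taylor's formula therefore gives
$$\|z\cdot\nabla v\|\le C\|\delta_zu\|_{L^2(G_z)}+C|z|^2r^{-2}K(r).$$
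Let $0<\varepsilon<1$. Square this inequality, integrate over $\kappa\varepsilon r\le|z|\le\varepsilon r$ using Lemma 2.2, and then integrate in $dr/r$. We obtain
$$\int_0^\infty r^{2-2\alpha}\|\nabla T^\zeta_ru\|^2\,\frac{dr}r\le C_\varepsilon\,\mathcal E_G(u)+C\varepsilon^2I.\tag{2.2}$$

Fix $\zeta\ge0$ with $\int\zeta=1$. As $\partial_rT_r^\zeta u=\sum_i\partial_iT_r^{y_i\zeta}u$, we have
$$K(r)\le r\|\nabla T_r^\zeta u\|+\sum_i\int_0^r\|\nabla T_t^{y_i\zeta}u\|\,dt .$$
Hardy's inequality and (2.2) give $I\le C_\varepsilon\mathcal E_G(u)+C\varepsilon^2I$, which proves the claim if $I<\infty$. In general, apply this to $T_t^\zeta u\in H^1(G)$, for which $I<\infty$ and $\mathcal E_G(T_t^\zeta u)\le\mathcal E_G(u)$. Then let $t\to0$ and use Fatou's lemma. The statement for $\Omega$ follows by a partition of unity.

**(b)** Let $\eta\in C_0^\infty(B_3(x))$ equal $1$ on $B_2(x)$. From the identity
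$$(\delta_z(\eta u))^2-\delta_zu\,\delta_z(\eta^2u)=u\cdot u(\cdot+z)\,(\delta_z\eta)^2$$
and Lemma 2.2 we get
$$\mathcal E_G(\eta u)\le\mathcal E_G(u,\eta^2u)+C\langle x\rangle^{2\gamma}M_\gamma(u)^2.\tag{2.3}$$
Let $X$ be the $H^\alpha$ norm of $\eta u$ in the graph domain. By (a), $X^2\le C(\mathcal E_G(\eta u)+\|\eta u\|_2^2)$. The function $\eta^2u$ extends to a test function supported in $B_4(x)$, with norm at most $CX$. If $u$ vanishes on the boundary, we use the extension by zero. Thus (2.3) gives the required bound for $X$.

To estimate $\operatorname{Res}(u;x,1)$, apply the Cauchy–Schwarz inequality to jumps with $|z|\le1$, and the bound $M_\gamma(u)$ to the others.

**(c)** By (b), the functions $\eta u_j$ have extensions bounded in $H^\alpha(\mathbb R^n)$, for each cut-off $\eta$. In the second case these can be the extensions by zero. Rellich's theorem gives the subsequence and the properties of $u$.

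The functions $z\mapsto\int_{(G_j)_z}\delta_zu_j\,\delta_z\phi\,dx$ converge locally uniformly to the corresponding function for $u$, which is continuous. So the parts of the forms coming from $\varepsilon\le|z|\le R$, with a continuous cut-off in $z$, converge. Uniformly in $j$, jumps with $|z|\le2\varepsilon$ contribute $O(\varepsilon^{1-\alpha})$, by Cauchy–Schwarz, and jumps with $|z|\ge R/2$ contribute $O(R^{\gamma-2\alpha})$. ∎

## 2.3 Supporting lemmas

The bounds in the first lemma are standard; compare [GR].

**Lemma 2.2.** *Assume (1.2). For $r>0$,*
$$\int_{|z|\le r}|z|^s\,\nu(dz)\le C_sr^{s-2\alpha}\quad(s>2\alpha),\qquad\int_{|z|\ge r}|z|^s\,\nu(dz)\le C_sr^{s-2\alpha}\quad(s<2\alpha).$$
*There is $\kappa\in(0,1)$ such that $\int_{\kappa r\le|z|\le r}(e\cdot z)^2\,\nu(dz)\ge\kappa r^{2-2\alpha}$ for all unit vectors $e$. The class (1.2) is sequentially compact under vague convergence.*

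*Proof.* Averaging $\psi$ over $|\xi|\le1/r$ gives $\nu(r\le|z|\le2r)\le Cr^{-2\alpha}$. Dyadic summation yields the first two bounds. They show that symbols converge under vague convergence, and this gives compactness. Finally,
$$\Lambda^{-1}t^{2\alpha}\le\psi(te)\le t^2\int_{|z|\le r}(e\cdot z)^2\,\nu(dz)+Cr^{-2\alpha}.$$
Take $t$ to be a large multiple of $1/r$, and discard the ball $|z|<\kappa r$ using the first bound. ∎

**Lemma 2.3.** *Suppose $\alpha>\frac12$. If $\chi_A\in H^\alpha_{loc}(\Omega)$, then $A$ or $\Omega\setminus A$ is null. Moreover, $\|u\|_2^2\le C\mathcal E_\Omega(u)$, with $C=C(\Omega,\nu,a)$, if $u\in\widetilde H^\alpha(\overline\Omega)$ or $\int_\Omega u=0$.*

*Proof.* An $H^\alpha$ function is continuous on almost every line parallel to an axis, which gives the first assertion. If $\mathcal E_\Omega(u)=0$, then each $\chi_{\{u>t\}}$ has zero energy, and so lies in $H^\alpha(\Omega)$ by Theorem 2.1(a). Hence $u$ is constant, and the inequality follows from Rellich's theorem. ∎

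# 3 The half-space

## 3.1 Main result

In this section $a=1$, and $G$ is $\mathbb R^n$ or $\mathbb R^n_+$. We say that $u\in H^\alpha_{loc}(\overline G)$ solves an equation *in the Neumann sense* if the weak form holds for all test functions. It does so *in the Dirichlet sense* if $\alpha>\frac12$, $G=\mathbb R^n_+$, $u$ vanishes on $\partial G$, and the weak form holds for all Dirichlet test functions.

**Theorem 3.1.** *(a) Let $\alpha>\frac12$. There is a function $h=h^\nu\in H^\alpha_{loc}(\mathbb R)$, vanishing on $(-\infty,0]$, such that*
$$\mathcal E_{\mathbb R^n_+}(h(x_n),\phi)=-\int\phi(x',0)\,dx'\tag{3.1}$$
*for all test functions, and*
$$h(t)\ge C^{-1}t^\tau\ \ (t>0),\qquad|h(t)-h(s)|\le C|t-s|^\tau,\qquad\int_J|h'|^2\le C|J|^{2\tau-1}\tag{3.2}$$
*for every interval $J$ with $\operatorname{dist}(J,0)\ge|J|$. It is unique, and depends continuously on $\nu$, locally uniformly in $t$. Rescaling at scale $r$ replaces it by $r^{-\tau}h(r\,\cdot)$.*

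*(b) Suppose $\mathcal Lu=0$ and $M_\gamma(u)<\infty$ for some $\gamma<\alpha$. In the Neumann sense, $u$ is constant. In the Dirichlet sense, $u$ is a multiple of $h(x_n)$.*

*(c) A bounded solution of $\mathcal Lu+u=0$, in either sense, is zero.*

The profile $h_y$ of Section 1.3 is $h^\nu$ for the measure $a(y,z)\nu(dz)$, in coordinates in which $\mathbf n(y)=e_n$. Thus $h_y(t)$ is continuous in $y$.

## 3.2 Proof of main result

The image $\nu^1$ of $\nu$ under $z\mapsto z_n$, with any atom at zero removed, satisfies (1.2) in one dimension. By Fubini's theorem, for $u(x)=U(x_n)$,
$$\mathcal E_{\mathbb R^n_+}(u,\phi)=\mathcal E_{\mathbb R_+}\Big(U,\int\phi(x',\cdot)\,dx'\Big),\tag{3.3}$$
where the form on the right is that of $\nu^1$. So Lemma 3.3 gives a function satisfying (3.1) and (3.2).

**(b)** Let $z$ be parallel to $\partial G$, or arbitrary if $G=\mathbb R^n$. If $w$ satisfies the hypotheses, then so does $\delta_zw$. Write $w^R(x):=w(Rx)$. Theorem 2.1(b), applied to $w^R$, gives
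$$M_\gamma\big((\delta_zw)^R\big)\le C(|z|/R)^\alpha M_\gamma(w^R)\qquad(R\ge2|z|).$$
Also $M_\gamma(u^R)\le CR^\gamma M_\gamma(u)$ for $R\ge1$. Therefore
$$\|\delta_z^ku\|_{L^2(G\cap B_R)}=O(R^{n/2+\gamma-k\alpha})\qquad(R\to\infty),$$
and so $\delta_z^ku=0$ for large $k$. Hence $m\mapsto u(\cdot+mz)$ is a polynomial on $\mathbb Z$ with values in $L^2_{loc}$. It grows at most like $|m|^\gamma$, and $\gamma<1$, so it is constant.

This settles the case $G=\mathbb R^n$. Otherwise $u=U(x_n)$, and by (3.3) we may take $n=1$. The Neumann case is then Lemma 3.2.

In the Dirichlet case, the functional $\phi\mapsto\mathcal E(U,\phi)$ vanishes whenever $\phi(0)=0$. It therefore equals $-q\phi(0)$ for some $q$, and $U-qh$ is a solution in the Neumann sense. Since
$$\tau<\alpha,$$
Lemma 3.2 applies to it. Thus $U-qh$ is constant, and hence zero.

**(a)** Uniqueness follows from (b), and it implies the scaling rule. If $\nu_j\to\nu$, the functions $h^{\nu_j}$ are equicontinuous. By Theorem 2.1(c), each limit satisfies (3.1) for $\nu$, and so equals $h^\nu$ by (b).

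**(c)** Apply (2.3) to $u^R$, which solves $\mathcal Lu^R+R^{2\alpha}u^R=0$ for the rescaled measure. This gives $R^{2\alpha}M_0(u^R)^2\le CM_0(u^R)^2$. Take $R$ large. ∎

## 3.3 Supporting lemmas

Here $n=1$ and $\mathcal E=\mathcal E_{\mathbb R_+}$. Both lemmas rest on the inequality
$$\mathcal E\big(v(\cdot+t)\big)=\mathcal E_{(t,\infty)}(v)\le\mathcal E(v)\qquad(t\ge0).\tag{3.4}$$

**Lemma 3.2.** *If $\mathcal Lu=0$ on $\mathbb R_+$ in the Neumann sense, and $M_\gamma(u)<\infty$ for some $\gamma<\alpha$, then $u$ is constant.*

*Proof.* For $0\le\sigma<\frac12$ put
$$K_\sigma:=\sup_{x_0\ge0}\langle x_0\rangle^{-\gamma}\|u\|_{H^{\alpha+\sigma}(\mathbb R_+\cap B_1(x_0))}.$$
By Theorem 2.1(b), $K_0\le CM_\gamma(u)$. We claim that
$$K_{\sigma'}\le CK_\sigma\qquad\text{whenever }\sigma'<\min\{\tfrac12,\sigma+\tfrac\alpha2\}.\tag{3.5}$$

Choose a smooth cut-off $\eta$ that equals $1$ on $B_1(x_0)$, is constant on $[-\frac12,\frac12]$ and is supported in $B_5(x_0)$, with derivatives bounded independently of $x_0$. Put $v:=\eta u$. For any two points $x,y$, writing values as subscripts,
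$$(v_y-v_x)(\phi_y-\phi_x)-(u_y-u_x)(\eta_y\phi_y-\eta_x\phi_x)=(\eta_y-\eta_x)(u_x\phi_y-u_y\phi_x).$$
Since $\mathcal E(u,\eta\phi)=0$, it follows that $\mathcal E(v,\phi)=\int_0^\infty F\phi$, where
$$F(x)=\mathrm{p.v.}\int_{x+z>0}\big(\eta(x)-\eta(x+z)\big)u(x+z)\,\nu(dz).$$

If $|z|<\frac12$ and $x>0\ge x+z$, then $\delta_z\eta(x)=0$. So, with $\bar u$ a local $H^{\alpha+\sigma}$ extension of $u$,
$$F=-\int_{|z|<\frac12}\Big(\delta_z\eta\,\delta_z\bar u+\tfrac12u\,(\delta_z\eta+\delta_{-z}\eta)\Big)\nu(dz)-\int_{|z|\ge\frac12}\delta_z\eta\cdot(u\chi_{\mathbb R_+})(\cdot+z)\,\nu(dz).$$
Multiplication by $\chi_{\mathbb R_+}$ is bounded on $H^\sigma(\mathbb R)$, because $\sigma<\frac12$. Put $A:=\langle x_0\rangle^\gamma K_\sigma$. The two integrands have $H^\sigma$ norms at most $CA|z|^{1+\alpha}$ and $CA\langle z\rangle^\gamma$ respectively. Lemma 2.2 gives
$$\|F\chi_{\mathbb R_+}\|_{H^\sigma}\le CA.\tag{3.6}$$

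Now let $0<t<1$, and let $\bar v$ be an $H^{\alpha+\sigma}$ extension of $v$. By (3.4),
$$\mathcal E(\delta_tv)=\mathcal E(v(\cdot+t))-\mathcal E(v)-2\mathcal E(v,\delta_tv)\le CA\,\|\delta_t\bar v\|_{H^{-\sigma}}\le CA^2\,t^{\min\{1,\,\alpha+2\sigma\}}.$$
By Theorem 2.1(a),
$$\|\delta_t^2v\|_{L^2(\mathbb R_+)}\le Ct^\alpha[\delta_tv]_{\alpha,\mathbb R_+}\le CA\,t^{\alpha+\min\{1/2,\ \sigma+\alpha/2\}}.$$
The characterisation of Besov spaces by second differences now proves (3.5).

After finitely many steps, $K_\sigma\le CM_\gamma(u)$ for any given $\sigma<\frac12$. By Sobolev's embedding, $[u]_{C^\beta[0,1]}\le CM_\gamma(u)$ for each $\beta<\alpha$, uniformly over the class (1.2). Take $\gamma<\beta<\alpha$ and apply this to $u^R$. Then $[u]_{C^\beta[0,R]}=O(R^{\gamma-\beta})\to0$. ∎

**Lemma 3.3.** *If $\alpha>\frac12$ and $n=1$, there is a function $h$ satisfying (3.1) and (3.2), with $h(0)=0$.*

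*Proof.* For $\lambda>0$ give $H^\alpha(\mathbb R_+)$ the inner product $\mathcal E^\lambda:=\mathcal E+\lambda(\cdot,\cdot)$. Let $k_x=k(x,\cdot)$ represent evaluation at $x\ge0$. Then $k$ is symmetric. Testing with $(-k_x)_+$ and $(k_x-k(x,x))_+$ shows that $0\le k_x\le k(x,x)$.

Put $w:=k_x-k_y$, so that $w(y)\le0\le w(x)$. Testing with $(w-w(x))_+$ and $(w(y)-w)_+$ shows that $w(y)\le w\le w(x)$. Hence
$$|k_x-k_y|\le w(x)-w(y)=\sup_\phi\frac{(\phi(x)-\phi(y))^2}{\mathcal E^\lambda(\phi)}=:\varrho(x,y).$$
The quantity $\varrho$ is the effective resistance. By Theorem 2.1(a) and Morrey's inequality, $\varrho(x,y)\le C|x-y|^\tau$. A bump function of width $x$ gives $\varrho(0,x)\ge c\,(x^{-\tau}+\lambda x)^{-1}$.

Define $h_\lambda:=k(0,0)-k_0$. Then
$$|h_\lambda(x)-h_\lambda(y)|\le\varrho(x,y),\qquad2h_\lambda(x)=\varrho(0,x)+k(0,0)-k(x,x).$$
Now $k(x,x)=\sup_\phi\phi(x)^2/\mathcal E^\lambda(\phi)$, so (3.4) implies $k(x,x)\le k(0,0)$. Therefore
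$$\tfrac12\varrho(0,x)\le h_\lambda(x)\le\varrho(0,x).$$

Next, $\mathcal E(h_\lambda,\phi)=-\phi(0)+\lambda\int k_0\phi$. The inequality $\phi(0)^2\le C\|\phi\|_2^{2-1/\alpha}[\phi]_{\alpha,\mathbb R_+}^{1/\alpha}$ gives $\lambda k_0\le\lambda k(0,0)\le C\lambda^{1/2\alpha}$. Let $\lambda\to0$ along a sequence. The Arzelà–Ascoli theorem and Theorem 2.1(c) produce $h$, satisfying (3.1) and the first two bounds in (3.2).

For the last bound we rescale, so that $J=(T,T+1)$ with $T\ge1$. Put $u:=h-h(T)$, and note that $|u(s)|\le C|s-T|^\tau$. Choose $\eta=1$ on $J$, supported in $(T-\frac12,T+\frac32)$. Then $\mathcal E(u,\eta\phi)=0$ for all $\phi$. The proof of (3.6), with $\sigma=0$ and growth measured from $T$, gives $|\mathcal E(\eta u,\phi)|\le C\|\phi\|_2$.

The forms $\mathcal E_{\mathbb R}(\eta u,\phi)$ and $\mathcal E(\eta u,\phi)$ differ only through jumps longer than $\frac12$. Hence $\|\psi(D)(\eta u)\|_2\le C$, and $\eta u$ is bounded in $H^{2\alpha}(\mathbb R)\subset H^1(\mathbb R)$. ∎

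# 4 Hölder estimates and the Neumann problem

## 4.1 Main result

**Theorem 4.1.** *Let $0<\beta<\alpha$ and $u\in H^\alpha(\Omega)$.*

*(a) If $\operatorname{Res}(u;x,\rho)\le K\rho^\beta$ for all $x$ and all $\rho\le1$, then $\|u\|_{C^\beta(\overline\Omega)}\le C(K+\|u\|_2)$.*

*(b) Let $\beta\le\gamma<2\alpha$, $y\in\overline\Omega$ and $0<r\le1$. Suppose that $|u(x)|\le K(1+|x-y|/r)^\gamma$ in $\Omega$, and that $\operatorname{Res}(u;x,\rho)\le K(\rho/r)^\beta$ whenever $B_\rho(x)\subset B_{4r}(y)$. Then $[u]_{C^\beta(\Omega\cap B_r(y))}\le CKr^{-\beta}$.*

*If $\beta<\tau$ and $u$ vanishes on $\partial\Omega$, then $\operatorname{Res}_0$ may replace $\operatorname{Res}$. In (b), it is enough that $u$ vanishes on $\partial\Omega\cap B_{4r}(y)$.*

## 4.2 Proof of main result

Define
$$\operatorname{osc}(x,\rho):=\inf_c\Big(\rho^{-n}\int_{\Omega\cap B_\rho(x)}|u-c|^2\Big)^{1/2}.$$
In the Dirichlet case we extend $u$ by zero and integrate over the whole ball.

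We first prove (b), with $K=1$. Put $\ell(x):=2-|x-y|/r$ and, for $\rho_0>0$,
$$N:=\sup\big\{(r\ell(x)/\rho)^\beta\operatorname{osc}(x,\rho):x\in\overline\Omega\cap B_{2r}(y),\ \rho_0\le\rho\le r\big\}<\infty .$$
By Campanato's characterisation of Hölder spaces, it suffices to bound $N$ independently of $\rho_0$.

Suppose that $N_j\to\infty$ for some sequence of data. Choose $(x_j,\rho_j)$ attaining at least half of the supremum, and put
$$A_j:=\operatorname{osc}(x_j,\rho_j),\qquad L_j:=r_j\ell(x_j)/\rho_j .$$
Then $A_j\le C$ and $L_j^\beta A_j\ge N_j/2$. Hence $L_j\to\infty$ and $\rho_j\to0$.

Blow up at $(x_j,\rho_j)$, and let $w_j$ be the rescaling of $(u_j-c_j)/A_j$. Here $c_j$ is the mean of $u_j$ over $\Omega\cap B_{\rho_j}(x_j)$, except that we take $c_j=0$ in the Dirichlet case when the limit domain is a half-space. By the definition of $N_j$, the oscillation of $w_j$ on $B_R(\xi)$ is at most $CR^\beta$, for $\xi\in\overline{G_j}$, $|\xi|\le L_j/4$ and $1\le R\le L_j/2$. Comparing means over dyadic balls gives
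$$\|w_j\|_{L^2(G_j\cap B_1(\xi))}\le C\langle\xi\rangle^\beta\qquad(|\xi|\le L_j/8).\tag{4.1}$$
When $c_j=0$, we also use here that $w_j$ vanishes on a fixed proportion of a ball of bounded radius.

For $|\xi|\ge L_j/10$, the pointwise hypothesis gives $|w_j(\xi)|\le CL_j^\beta(|\xi|/L_j)^\gamma\le C|\xi|^\gamma$. Thus $M_\gamma(w_j)$ is bounded. Finally, the residual of $w_j$ on $B_R$ is at most $CR^\beta/N_j$, which tends to zero.

By Theorem 2.1(c), a subsequence converges to a solution $w$ of $\mathcal Lw=0$, in the Neumann or the Dirichlet sense. By (4.1), $M_\beta(w)<\infty$. Theorem 3.1(b) shows that $w$ is constant or a multiple of $h$. In the latter case $\beta<\tau$, so $w=0$. But the oscillation of $w$ on $B_1$ equals $1$, a contradiction.

For (a), normalise so that $K+\|u\|_2=1$. Repeat the argument with $r=1$ and $\ell\equiv1$, taking the supremum over all $x\in\overline\Omega$ and $\rho\ge\rho_0$. The bound $\operatorname{osc}(x,\rho)\le\rho^{-n/2}$ forces $\rho_j\to0$. Now (4.1) holds for all $\xi$, so no pointwise hypothesis is needed. ∎

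## 4.3 Proof of Theorem 1.3

The two estimates follow from (2.1) and Theorem 4.1(a). In part (b) we take $\beta=\tau$, which is allowed because $\tau<\alpha$.

Suppose $g$ is continuous. Let $y_j\in\partial\Omega$, $y_j\to y$ and $r_j\to0$, and blow up at $(y_j,r_j)$. The rescalings of $r_j^{-\tau}(u-u(y_j))$ have bounded $C^\tau$ seminorms and vanish at $0$. By Theorem 2.1(c) and (1.4), a subsequence converges locally uniformly to a function $w$ with
$$\mathcal E_{\mathbb R^n_+}(w,\phi)=-g(y)\int\phi(x',0)\,dx'.$$
The contribution of $f$ is $O(r_j^{1-n/p})$, and disappears in the limit. By Theorem 3.1(b), $w=g(y)h(x_n)$, where $h$ is the profile of the limit measure. The functions $r_j^{-\tau}h_{y_j}(r_j\,\cdot)$ also converge to $h$, by Theorem 3.1(a). As the sequences were arbitrary, (1.5) follows. ∎

**Remark 4.2.** Suppose $\nu$ is stable, with any spectral measure, and $a(x,\cdot)$ is homogeneous of degree zero. Then every projected limit operator is a multiple of the regional fractional Laplacian on $\mathbb R_+$. Fall's Liouville theorem [Fa] gives the conclusion of Lemma 3.2 for this operator for all $\gamma<2\alpha$. The same proof then yields Theorem 1.3(a) for all $\beta<\min\{1,2\alpha\}$.

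# 5 The Dirichlet problem

## 5.1 Main result

We now assume the hypotheses of Theorem 1.1. Fix
$$\gamma\in(\tau,\alpha),\qquad\epsilon:=\min\{1-n/p,\ 2-2\alpha,\ \tau/2\}.$$
We take $\omega$ bounded, non-zero, and also a modulus for the boundary. Replacing it by $\sup_t\omega(t)\min\{1,r/t\}^\epsilon$, which is still Dini, we may assume that
$$\omega(tr)\le t^\epsilon\omega(r)\qquad(t\ge1).\tag{5.1}$$

Given $y\in\partial\Omega$, choose coordinates with $y=0$ and $\mathbf n(y)=e_n$. Absorb $a(0,z)$ into $\nu$, so that $a(0,z)=1$ and $h=h_y$. For some $r_0>0$ independent of $y$, the domain agrees in $B_{2r_0}$ with the epigraph of a function $\varphi$ on $\mathbb R^{n-1}$ that satisfies $\varphi(0)=0$ and $|\nabla\varphi(x')|\le\min\{1,C\omega(|x'|)\}$. Define
$$\tilde h(x):=h(x_n-\varphi(x')),\qquad|||v|||_t:=\sup_{x\in\Omega}\frac{|v(x)|}{t^\tau(1+|x|/t)^\gamma}.$$
Then $\tilde h$ vanishes on $\partial\Omega\cap B_{2r_0}$, and $|||\tilde h|||_t\le C$ for all $t$.

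**Theorem 5.1.** *There are $r_1>0$ and a bounded function $\vartheta$ with $\vartheta(0+)=0$, both independent of $y$, with the following property. Suppose $0<r\le r_1$, $u\in\widetilde H^\alpha(\overline\Omega)$, $|||u|||_r\le1$ and*
$$\operatorname{Res}_0(u;x,\rho)\le(\rho/r)^\epsilon\rho^\tau\qquad\text{whenever }B_\rho(x)\subset B_r .$$
*Then there is $q\in\mathbb R$ such that $|q|\le C$ and $|||u-q\tilde h|||_t\le\vartheta(t/r)$ for $0<t\le r$.*

## 5.2 Proof of main result

Take $\theta,L,C_2$ from Lemma 5.3, and let $r_1\le\min\{r_0,1/L\}$. Put $t_k:=\theta^kr/L$. By Lemma 5.2, for every $q$ and every ball $B_\rho(x)\subset B_{Lt_k}$,
$$\operatorname{Res}_0(u-q\tilde h;x,\rho)\le C_1L^{-1}\big(\theta^{k\epsilon}+|q|\,\omega(\theta^kr)\big)\rho^\tau,$$
where $C_1$ is a constant.

We construct $q_k$ and $E_k$ such that
$$|||u-q_k\tilde h|||_{t_k}\le E_k,\qquad E_k\ge C_1\big(\theta^{k\epsilon}+|q_k|\,\omega(\theta^kr)\big).$$
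Start with $q_0=0$ and $E_0$ a large constant. Lemma 5.3, applied to $(u-q_k\tilde h)/E_k$, gives $q_{k+1}$ with $|q_{k+1}-q_k|\le C_2E_k$. We may then take
$$E_{k+1}:=\tfrac12E_k+C_1\big(\theta^{(k+1)\epsilon}+|q_{k+1}|\,\omega(\theta^{k+1}r)\big).$$

Let $S_k:=E_0+\dots+E_k$. Since $|q_k|\le C_2S_k$, summation gives
$$S_k\le C+\tfrac12S_k+C_1C_2S_k\sum_{i\ge0}\omega(\theta^ir_1).$$
By the Dini condition, the last term is at most $\frac14S_k$ if $r_1$ is small. Hence $S_k$ and $q_k$ are bounded, and
$$E_{k+1}\le\tfrac12E_k+C\big(\theta^{k\epsilon}+\omega(\theta^k)\big).$$
So $E_k\le e_k$ for a fixed summable sequence $(e_k)$. Therefore $q_k$ converges to some $q$, and $|||u-q\tilde h|||_{t_k}\le C\sum_{i\ge k}e_i$. The norms at comparable scales are comparable, which completes the proof. ∎

## 5.3 Proof of Theorem 1.1

Existence and uniqueness follow from Lemma 2.3. Normalise so that $\|u\|_2+\|f\|_p+\|w\|_{C^{0,1}}=1$, and put $v:=u-w$. Splitting the jumps at $|z|=\rho$ and using Lemma 2.2, we find $\operatorname{Res}(w;x,\rho)\le C\rho$. Hence
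$$\operatorname{Res}_0(v;x,\rho)\le C\rho^{\tau+\epsilon}\qquad(\rho\le1).$$
By Theorem 4.1(a), with $\beta=\tau/2$, the function $v$ is continuous and $|v|\le C$.

Apply Theorem 5.1, with $r=r_1$, at each $y\in\partial\Omega$. We obtain $q(y)$ with $|q(y)|\le C$ and $|||v-q(y)\tilde h|||_t\to0$ as $t\to0$, uniformly in $y$. In particular, $q$ is the uniform limit of the continuous functions $y\mapsto v(y+t\mathbf n(y))/h_y(t)$. So $q$ is continuous.

It remains to identify $q$ as the flux. The rescaled form of Theorem 2.1(b), together with Lemma 5.2, gives
$$\operatorname{Res}(v-q(y)\tilde h;y,t)\le C\big(\operatorname{Res}_0(v-q(y)\tilde h;y,4t)+t^\tau|||v-q(y)\tilde h|||_t\big)=o(t^\tau).$$
The residual on the left involves all test functions. Define $\mathcal F(\phi):=\int_\Omega f\phi-\mathcal E_\Omega(u,\phi)$. Suppose $\phi$ is supported in $B_t(y)$, with $|\phi|+t|\nabla\phi|\le C$. Then $[\phi]_\alpha\le Ct^{n/2-\alpha}$, and Lemma 5.2 yields
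$$\mathcal F(\phi)=\int_{\partial\Omega}q\phi\,dS+o(t^{n-1}),\tag{5.2}$$
uniformly in $y$ and $\phi$.

Given $\phi\in C_0^\infty(\mathbb R^n)$, decompose it near $\partial\Omega$ by a partition of unity subordinate to $O(t^{1-n})$ such balls. The functional $\mathcal F$ annihilates the remainder, which vanishes near $\partial\Omega$. Summing (5.2) and letting $t\to0$ proves (1.4) with $g=q$, first for smooth $\phi$ and then by density. The other assertions now follow from Theorem 1.3(b). ∎

## 5.4 Supporting lemmas

The first lemma says that $\tilde h$ is an approximate solution with unit flux. The error is linear in $\omega$, which is why the ordinary Dini condition suffices.

**Lemma 5.2.** *If $\phi$ is a test function supported in $B_\rho(x_0)\subset B_R$, with $R\le r_0$, then*
$$\Big|\mathcal E_\Omega(\tilde h,\phi)+\int\phi(x',\varphi(x'))\,dx'\Big|\le C\omega(R)\,\rho^{n/2+\alpha-1}[\phi]_\alpha .$$
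*In particular, $\operatorname{Res}_0(\tilde h;x_0,\rho)\le C\omega(R)\rho^\tau$.*

*Proof.* Let $G$ be the epigraph of $\varphi$. The forms for $\Omega$ and $G$ differ only through jumps longer than $r_0$. These contribute at most $C\|\phi\|_1\le C\rho^{n/2+\alpha}[\phi]_\alpha$, and $\rho\le C\omega(R)$ by (5.1). So we may work in $G$.

Put $\varpi:=\omega(R)$, and rescale so that $\rho=1$. We keep the letter $R$ for the rescaled radius, and take $[\phi]_\alpha=1$. By (5.1), within distance $|z|$ of the support of $\phi$,
$$|\nabla\varphi|+|a-1|\le C\varpi\,(1+|z|/R)^\epsilon.\tag{5.3}$$
Let $\Phi(x',s):=\phi(x',s+\varphi(x'))$. Then $\|\Phi\|_{H^\alpha}\le C$, and $\Phi$ is supported in a ball of radius $2$ whose centre has height $T$, with $\langle T\rangle\le CR$. By density we may suppose that $\Phi$ is smooth.

*Step 1: the coefficient.* Apply Theorem 2.1(b) to $h-h(T)$, with growth measured from $T$. It shows that $\tilde h$, minus a constant, has bounded $H^\alpha$ norm on $G\cap B_3(x_0)$. Use Cauchy–Schwarz for $|z|\le1$, and $|\delta_z\tilde h|\le C|z|^\tau$ for $|z|>1$. By (5.3), replacing $a$ by $1$ causes an error of at most $C\varpi$. From now on $a=1$.

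*Step 2: reduction to one variable.* For fixed $x'$ and $z$ put $\phi_1:=\Phi(x',\cdot)$, $\phi_2:=\Phi(x'+z',\cdot)$ and
$$F(t):=\int_{s>0,\ s+t>0}\big(h(s+t)-h(s)\big)\big(\phi_2(s+t)-\phi_1(s)\big)\,ds .$$
The substitution $x_n=s+\varphi(x')$ and the identity (3.1) give
$$\mathcal E_G(\tilde h,\phi)+\int\Phi(x',0)\,dx'=\frac12\iint\big[F(z_n-\delta_{z'}\varphi(x'))-F(z_n)\big]\,dx'\,\nu(dz).$$
The function $F$ vanishes unless $x'$ or $x'+z'$ lies in a fixed ball of radius $2$. Put $m(z):=\int\sup_{|t|\le2|z|}|F'(t)|\,dx'$. By (5.3), it suffices to show that
$$\int|z|\,(1+|z|/R)^\epsilon\,m(z)\,\nu(dz)\le C.\tag{5.4}$$

Changing the sign of $t$ interchanges $\phi_1$ and $\phi_2$, so we consider $t>0$. Direct differentiation gives
$$F'(t)=-h(t)\phi_2(t)+\int_0^\infty h'(s)\phi_2(s+t)\,ds-\int_t^\infty h'(s)\phi_1(s-t)\,ds,\tag{5.5}$$
or, equivalently,
$$F'(t)=\int_0^th'(s)\big(\phi_2(s+t)-\phi_2(t)\big)\,ds+\int_t^\infty h'(s)\big(\phi_2(s+t)-\phi_1(s-t)\big)\,ds.\tag{5.6}$$
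Fix $\sigma$ with $\max\{0,\frac12-\tau\}<\sigma<1-\alpha$. This is possible because $\alpha>\frac12$. Dyadic summation in (3.2) shows that, for $0<r\le2$ and any interval $J\subset\mathbb R_+$ of length at most $10$,
$$\int_0^r|h'|\le Cr^\tau,\qquad\int_J|h'|\le C,\qquad\|h'\|_{L^2(J\cap(r,\infty))}\le Cr^{-\sigma}.\tag{5.7}$$

*Step 3: small jumps.* Let $|z|\le1$ and
$$Y(x'):=\|\phi_1\|_{H^\alpha(\mathbb R)}+\|\phi_2\|_{H^\alpha(\mathbb R)}+|z|^{-\alpha}\|\phi_2-\phi_1\|_{L^2(\mathbb R)}.$$
Then $\int Y^2\,dx'\le C$, and hence $\int Y\,dx'\le C$. For $|b|\le4|z|$ and $i,j\in\{1,2\}$, the function $\phi_i(\cdot+b)-\phi_j$ has $L^2$ norm at most $C|z|^\alpha Y$. By interpolation with its $H^\alpha$ norm, its supremum is at most $C|z|^{\alpha-1/2}Y$.

In (5.6), use the supremum bound for $s<2|z|$ and the $L^2$ bound for $s>2|z|$. By (5.7),
$$|F'(t)|\le C\big(|z|^{\alpha-1/2+\tau}+|z|^{\alpha-\sigma}\big)Y\le C|z|^{\alpha-\sigma}Y.$$
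So $m(z)\le C|z|^{\alpha-\sigma}$. As $1+\alpha-\sigma>2\alpha$, the small jumps satisfy (5.4).

*Step 4: large jumps.* Let $|z|>1$. The two integrals in (5.5) are at most $C(\|\phi_1\|_\infty+\|\phi_2\|_\infty)$, and this has bounded integral in $x'$. The first term in (5.5) vanishes unless $|t-T|\le2$. In that case $h(t)\le C\langle T\rangle^\tau$ and $|z|\ge c\langle T\rangle$. Therefore
$$m(z)\le C+C\langle T\rangle^\tau\chi_{\{|z|\ge c\langle T\rangle\}}.$$
Since $1+\epsilon<2\alpha$ and $R\ge c\langle T\rangle$, Lemma 2.2 bounds the contribution to (5.4) by $C+C\langle T\rangle^{\tau+1-2\alpha}=2C$. ∎

**Lemma 5.3.** *There are $\theta\in(0,1)$ and $L,C_2\ge1$ with the following property. Let $0<t\le L^{-2}$, and let $v\in H^\alpha(\Omega)$ vanish on $\partial\Omega\cap B_{Lt}$. Suppose that $|||v|||_t\le1$, and that $\operatorname{Res}_0(v;x,\rho)\le L^{-1}\rho^\tau$ whenever $B_\rho(x)\subset B_{Lt}$. Then $|||v-q\tilde h|||_{\theta t}\le\frac12$ for some $q$ with $|q|\le C_2$.*

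*Proof.* Let $C_2$ be a common upper bound for $1$ and all the numbers $2^\gamma/h^\nu(1)$. We claim that, given $\varepsilon>0$, if $L$ is large enough then
$$|v-q\tilde h|\le\varepsilon t^\tau\ \text{ on }\Omega\cap B_t,\qquad\text{for some }|q|\le C_2.\tag{5.8}$$

Otherwise, take counterexamples with $L_j\to\infty$, and blow up at $(y_j,t_j)$. By Theorem 4.1(b), with $\beta=\tau/2$, the rescalings of $t_j^{-\tau}v_j$ are equicontinuous on bounded sets. By Theorem 2.1(c), a subsequence converges to a Dirichlet solution in $\mathbb R^n_+$ that is bounded by $(1+|\xi|)^\gamma$. By Theorem 3.1(b), the limit is $qh(\xi_n)$, and evaluation at $e_n$ gives $|q|\le C_2$. The rescalings of $t_j^{-\tau}\tilde h_j$ converge locally uniformly to $h(\xi_n)$. This is a contradiction, and (5.8) follows.

Outside $B_t$ we have $|v-q\tilde h|\le Ct^\tau(|x|/t)^\gamma$. Hence
$$|||v-q\tilde h|||_{\theta t}\le\max\{\varepsilon\theta^{-\tau},\ C\theta^{\gamma-\tau}\}.$$
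Choose first $\theta$, and then $\varepsilon$. ∎

# 6 Positivity and Feller semigroups

## 6.1 Main result

Assume the hypotheses of Theorem 1.1. For $\lambda\ge0$ let $V_\lambda:=\int_0^\infty e^{-\lambda t}P_t\,dt$ be the Dirichlet resolvent. Put
$$U_r:=\lambda V_\lambda1,\qquad\lambda=r^{-2\alpha}.$$
Then $0\le U_r\le1$ and $\mathcal LU_r=\lambda(1-U_r)$. As $r$ increases, $U_r$ decreases and $r^{2\alpha}U_r$ increases.

**Theorem 6.1.** *For $0<r\le1$ we have $U_r\asymp\min\{1,d/r\}^\tau$ in $\Omega$.*

## 6.2 Proof of main result

By the two monotonicity properties, it is enough to consider small $r$. At each boundary point $y$, the function $r^\tau U_r$ satisfies $|||r^\tau U_r|||_r\le1$, and its residual $\operatorname{Res}_0$ is at most $C(\rho/r)\rho^\tau$. Theorem 5.1 gives $q_r(y)\in[0,C]$ such that
$$|||r^\tau U_r-q_r(y)\tilde h|||_t\le C\vartheta(t/r)\qquad(t\le r).\tag{6.1}$$
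Taking for $y$ a boundary point nearest to $x$, and $t=d(x)$, proves the upper bound.

We claim that $q_r(y)\ge c>0$ for small $r$. Otherwise $q_{r_j}(y_j)\to0$ for some $r_j\to0$, and we blow up at $(y_j,r_j)$. By Theorems 4.1(b) and 2.1(c), we obtain a bounded Dirichlet solution of $\mathcal LU+U=1$ in $\mathbb R^n_+$. By Theorem 3.1(c), $U$ is invariant under tangential translations. So, by (3.3), there is a constant $q'$ with
$$\mathcal E_{\mathbb R^n_+}(U,\phi)+\int_{\mathbb R^n_+}(U-1)\phi=-q'\int\phi(x',0)\,dx'$$
for all test functions.

In the limit, (6.1) becomes $|U(\xi)|\le C\vartheta(t)t^\tau(1+|\xi|/t)^\gamma$. Theorem 2.1(b) then gives $\operatorname{Res}(U;0,t)=o(t^\tau)$. Testing with $\phi(\cdot/t)$ and letting $t\to0$ shows that $q'=0$. Thus $U-1$ is a bounded solution of $\mathcal Lu+u=0$ in the Neumann sense, and Theorem 3.1(c) gives $U\equiv1$. This contradicts the boundary condition, and proves the claim.

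By (6.1), there are $\varepsilon,r_2>0$ such that $U_r\ge c(d/r)^\tau$ whenever $d\le\varepsilon r$ and $r\le r_2$. Next, there is $L$ such that $U_r\ge\frac12$ whenever $d\ge Lr$. Indeed, blowing up at points with $d(x_j)/r_j\to\infty$ gives a bounded solution of $\mathcal LU+U=1$ in $\mathbb R^n$, which equals $1$.

Finally, suppose $\varepsilon r\le d(x)\le Lr$ and $r\le\varepsilon r_2/L$. Then $U_r(x)\ge U_{d(x)/\varepsilon}(x)\ge c\varepsilon^\tau$. ∎

## 6.3 Proof of Theorem 1.2

**(a)** Fix $x\in\Omega$ and $y\in\partial\Omega$. By Theorem 1.1 and Lemma 2.3, the maps
$$f\mapsto V_0f(x),\qquad f\mapsto\mathcal NV_0f(y)$$
are bounded linear functionals on $L^p(\Omega)$. They are positive, the second by (1.5). They are non-zero, by Theorem 6.1, because $U_1=V_0(1-U_1)$. Each is therefore represented by a non-negative, non-zero function in $L^{p'}$, and is strictly positive on any function that is positive almost everywhere.

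Now let $f\ge0$, $f\not\equiv0$. The resolvent identity gives $V_0f\ge V_0(V_1f)$, so it suffices to show that the set $A:=\{V_1f>0\}$ has full measure. Since $P_tV_1f\le e^tV_1f$, the semigroup preserves $L^2(A)$. By symmetry it commutes with multiplication by $\chi_A$. Hence multiplication by $\chi_A$ preserves the form domain $\widetilde H^\alpha(\overline\Omega)$, and Lemma 2.3 shows that $A$ has full measure.

Thus $u>0$ in $\Omega$ and $g>0$ on $\partial\Omega$. The two-sided bound follows from (1.5) and continuity.

**(b)** The function $P_t1$ decreases in $t$, so $(1-e^{-1})P_t1\le U_{t^{1/2\alpha}}$. This gives the upper bound for $t\le1$. Using it, for $\lambda=r^{-2\alpha}\ge1$ and $0<\varepsilon<1$,
$$U_r\le\lambda\int_0^{\varepsilon/\lambda}P_t1\,dt+P_{\varepsilon/\lambda}1\le C\varepsilon^{1/2\alpha}\min\{1,d/r\}^\tau+P_{\varepsilon/\lambda}1 .$$
Fix $\varepsilon$ small. Theorem 6.1 then gives the lower bound, with $t_0=\varepsilon$. ∎

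## 6.4 Proof of Theorem 1.4

No Dini condition is assumed in this subsection.

**(a)** Let $S_\lambda$ be the resolvent of $\mathcal E_\Omega$ on $H^\alpha(\Omega)$. It is positive and $\lambda S_\lambda1=1$. By Theorem 1.3(a), it maps $L^\infty$ into $C(\overline\Omega)$. By the Hille–Yosida theorem, it remains to show that
$$\lambda S_\lambda f\to f\ \text{ uniformly as }\lambda\to\infty,\qquad f\in C(\overline\Omega).\tag{6.2}$$

Let $x_j\to x$ in $\overline\Omega$ and $\lambda_j\to\infty$, and blow up at $(x_j,\lambda_j^{-1/2\alpha})$. By Theorems 4.1(b) and 2.1(c), a subsequence of the rescalings of $\lambda_jS_{\lambda_j}f$ converges locally uniformly to a bounded Neumann solution of $\mathcal LU+U=f(x)$. By Theorem 3.1(c), $U\equiv f(x)$. This proves (6.2).

**(b)** Write $\mu u(y):=\int u(x)\,\mu(y,dx)$ and $\varkappa:=b+\lambda c+\mu1$. For continuous $f$ and $k$, let $u=S(f,k)$ be the solution of
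$$\mathcal E_\Omega(u,\phi)+\lambda\int_\Omega u\phi+\int_{\partial\Omega}\varkappa u\phi=\int_\Omega f\phi+\int_{\partial\Omega}k\phi\qquad(\phi\in H^\alpha(\Omega)).$$
Let $v_\lambda$ solve the same problem with $\varkappa=0$, $f=0$ and $k=1$. By the weak maximum principle, $S$ is positive and
$$|S(f,k)|\le\lambda^{-1}\|f\|_\infty+\|k\|_\infty v_\lambda.\tag{6.3}$$

By Lemma 2.3 and Theorem 1.3(b), there is a continuous $v$ with $\mathcal Nv=-1$ and $\mathcal Lv=-|\partial\Omega|/|\Omega|$. Then $v_\lambda=v-\lambda S_\lambda v-S_\lambda\mathcal Lv$, so $\|v_\lambda\|_\infty\to0$ by (6.2). In particular $S(f,k)$ is bounded. By Theorem 1.3(b), it is continuous, and so is its flux $\varkappa u-k$.

The equation $(\lambda+\mathcal L)u=f$, with the boundary condition in (b), is equivalent to
$$u=S(f,\,cf+\mu u).$$
For large $\lambda$, the map $u\mapsto S(0,\mu u)$ is positive and has norm at most $\frac12$ on $C(\overline\Omega)$. So there is a unique solution $u=W_\lambda f$, and $W_\lambda$ is positive. The function $e=1-\lambda W_\lambda1$ satisfies $e=S(0,\mu e+b)$, whence $e\ge0$. Thus $\|\lambda W_\lambda\|\le1$.

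Finally, let $f$ lie in the domain of the generator in (a), which is dense. Then $e=\lambda W_\lambda f-f$ satisfies
$$e=S\big(-\mathcal Lf,\ \mu e+\mu f-(b+\mu1)f\big).$$
By (6.3), $\|e\|_\infty\to0$ as $\lambda\to\infty$. So the domain in (b) is dense, and the Hille–Yosida theorem applies. ∎

# 7 Future research

For $\alpha>\frac12$, the exponent $2\alpha-1$ is optimal for both the Dirichlet problem and the Neumann problem with bounded flux. We do not know whether the threshold $\alpha$ in Theorem 1.3(a), for zero flux, is optimal over the whole class (1.2). Remark 4.2 shows that it can be improved for stable operators. Any improvement of the growth range in Lemma 3.2, within $\gamma<\min\{1,2\alpha\}$, would transfer directly to all $C^1$ domains.

Symmetry enters through the energy, and our method does not cover non-symmetric jump measures. Lipschitz domains, and boundary conditions that include a tangential diffusion, also remain to be treated.
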